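# Uniqueness of the Calogero-Sutherland Model among Systems Equivalent to Free Harmonic Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equivalence of the Calogero-Sutherland model to free harmonic oscillators is sharpened to a necessary and sufficient condition. Three or more identical particles are placed in a one-dimensional harmonic trap, with a pair potential made of an inverse-square term and a smooth remainder of subquadratic growth. It is shown that the system is equivalent to free oscillators only if the remainder is constant. This follows already if the high internal levels approach an arithmetic progression faster than $E^{-3/2}$. The result holds in every symmetry sector, and so includes particles with spin. It fails for two particles.

---

The Calogero-Sutherland (CS) model describes trapped particles on a line with inverse-square pair forces [1]. It is a standard example in the study of random matrices, fractional statistics and integrable spin systems [2]. Its interaction, however strong, moves the whole spectrum by a constant and leaves the spacings and degeneracies of free oscillators intact.

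Gurappa and Panigrahi explained this by a similarity transformation from the CS Hamiltonian to decoupled oscillators [3], part of which was also found by Sogo [4]. They further proposed that many other interacting systems admit such a map. The correspondence has since been established for all reflection groups and for wave functions of any symmetry [5], rederived from conformal symmetry [6], and extended to special non-Coxeter configurations [7]. All of these results give sufficient conditions for the equivalence.

The uniqueness theorems known to us assume more than spectral information. Inverse-square and elliptic potentials are singled out if one postulates integrals of motion that are polynomial in the momenta [8]. For one classical degree of freedom, the harmonic and singular oscillators are the only *rational* isochronous potentials [9]. The quantum spectrum alone does not suffice in one dimension, where the oscillator has an infinite-dimensional family of isospectral deformations [10].

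In this paper, we prove the converse of the result of [3] for three or more particles, assuming nothing about the map or about integrability. We show that a regular spectrum forces two sum rules, and we evaluate them on wave packets which collide at high speed. One sum rule disposes of growing potentials. The other yields a three-body functional equation, and together they leave only the CS interaction. High-velocity packets and line integrals are borrowed from inverse scattering [11], and averaging over oscillator orbits from the theory of eigenvalue clusters [12]. The functional equation goes back to Calogero [13].

We consider, with $\hbar=m=\omega=1$,

$$
H=\frac12\sum_{i=1}^N(p_i^2+x_i^2)+\sum_{i<j}\frac{\kappa_{ij}}{x_{ij}^2}+U,\qquad U=\sum_{i<j}v(x_{ij}),\qquad \kappa_{ij}=k(k-K_{ij}). \tag{1}
$$

Here $k\ge0$, $x_{ij}=x_i-x_j$, and $K_{ij}$ exchanges $x_i$ and $x_j$. We write $v\in\mathcal S^\mu$ if $v$ is real, even and smooth, and

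$$
|v^{(n)}(x)|\le C_n(1+|x|)^{\mu-n},\qquad n=0,1,2,\dots \tag{2}
$$

A *sector* is the subspace of $L^2(\mathbb R^N)$ belonging to one irreducible representation of $S_N$. For bosons $\kappa_{ij}=k(k-1)$, and $v=0$ gives the model of [3]. The other sectors describe fermions and particles with spin. We split $H=H_{\rm cm}+H'$, where $H_{\rm cm}$ is the centre-of-mass oscillator, and call the eigenvalues of $H'$ the internal levels. Our result is the following.

*Let $N\ge3$, $k\ge0$ and $v\in\mathcal S^\mu$ with $\mu<2$. In any one sector, these statements are equivalent.*

*(a) $v$ is constant.*

*(b) Up to an additive constant, $H$ is unitarily equivalent to $N$ free oscillators in that sector.*

*(c) The spectrum of $H$ is contained in an arithmetic progression.*

*(d) For some $E_*$ and $\delta>0$, the internal levels satisfy*

$$
\operatorname{dist}(E,\,E_*+\delta\mathbb Z)=o(E^{-3/2}),\qquad E\to\infty. \tag{3}
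$$

Any transformation, bounded or not, that carries a complete set of eigenfunctions of $H$ to those of free oscillators with commensurate frequencies implies (c).

Let $H_0$ denote $H$ with $v=0$. We use the following known facts [5,14]. The Dunkl momenta

$$
\pi_i=p_i+ik\sum_{j\ne i}x_{ij}^{-1}K_{ij} \tag{4}
$$

commute, $H_0=\frac12\sum_i(\pi_i^2+x_i^2)$, and $[H_0,\pi_i\pm ix_i]=\pm(\pi_i\pm ix_i)$. There is a complete set of eigenfunctions of the form $\prod_{i<j}|x_{ij}|^ke^{-|x|^2/2}$ times a polynomial, and this fixes the self-adjoint realization of $H_0$. The level $n+\frac12N+\frac12kN(N-1)$ carries the same representation of $S_N$ as the homogeneous polynomials of degree $n$.

These facts give (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c)$\Rightarrow$(d) is immediate. The new assertion is (d)$\Rightarrow$(a), and we assume (d) from now on.

We first settle the domains. Since $\pi_i\pm ix_i$ are ladder operators, the norm $\|\varphi\|_n=\|H_0^{n/2}\varphi\|$ is equivalent to the sum of the norms of all products of at most $n$ factors $x_i,\pi_i$ applied to $\varphi$. For a smooth function $f$,

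$$
[\pi_i,f]=-i\partial_if+ik\sum_{j\ne i}\frac{f\circ K_{ij}-f}{x_{ij}}\,K_{ij}. \tag{5}
$$

The quotients are averages of first derivatives of $f$, and they vanish for $f=U$. It follows from (2) and (5) that $\|U\varphi\|_n\le\varepsilon\|\varphi\|_{n+2}+C_{n,\varepsilon}\|\varphi\|_n$ for every $\varepsilon>0$. Hence $H$ is self-adjoint with discrete spectrum. By the Neumann series for the resolvent, $H^n$ and $H_0^n$ have the same domain. All operator identities below hold on the intersection of these domains, which is preserved by $e^{-itH}$. In particular, Newton's equations hold exactly:

$$
i[H,x_i]=\pi_i,\qquad i[H,\pi_i]=-x_i-\partial_iU. \tag{6}
$$

The two sum rules come from deformed ladder operators. For an even function $u$, put $u_i=\sum_{j\ne i}u(x_{ij})$ and

$$
\mathcal X_u=\sum_iu_ix_i,\qquad \mathcal P_u=\sum_{i<j}u(x_{ij})(p_i+p_j)=\frac12\sum_i\{u_i,\pi_i\}. \tag{7}
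$$

The exchange terms cancel in the last sum, because $(u_i+u_j)/x_{ij}$ is antisymmetric in $i,j$. Define

$$
I_2=\frac12\sum_i\pi_i^2+U,\qquad I_3=\sum_i\pi_i^3+3\mathcal P_v. \tag{8}
$$

Expanding the cube gives $\sum\pi_i^3=\sum p_i^3+3\sum_{i<j}\kappa_{ij}x_{ij}^{-2}(p_i+p_j)$, up to terms without derivatives, which commute with $U$. The three-body terms with one derivative drop out because the cyclic sum of $(x_{ij}x_{jl})^{-1}$ is zero.

In $[I_2,I_3]$, the terms independent of $v$ vanish, and $[U,\sum p_i^3]$ cancels $\frac32[\sum p_i^2,\mathcal P_v]$. What remains is

$$
i[I_2,I_3]=-3F,\qquad F=\sum_{i<j}\sum_{l\ne i,j}\Big\{v(x_{ij})\big[v'(x_{il})+v'(x_{jl})\big]+\kappa_{ij}\Lambda_{ij,l}\Big\}, \tag{9}
$$

where

$$
\Lambda_{ij,l}=\frac{v'(x_{il})+v'(x_{jl})}{x_{ij}^2}-2\,\frac{v(x_{il})-v(x_{jl})}{x_{ij}^3}
=\int_0^1\!\theta(1-\theta)\,v'''\big(\theta x_{il}+(1-\theta)x_{jl}\big)\,d\theta. \tag{10}
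$$

Thus $F$ has no singularity when particles coincide.

Let $A_n=e^{|x|^2/2}I_ne^{-|x|^2/2}$, which amounts to replacing $\pi_i$ by $\pi_i+ix_i$ in (8). Since $e^{-|x|^2/2}He^{|x|^2/2}=I_2-x\cdot\partial-N/2$, we obtain

$$
[H,A_2]=2A_2-W,\qquad [H,A_3]=3A_3+3i\,(F-\mathcal X_w+i\mathcal P_w). \tag{11}
$$

Here $w=2v+xv'$ and $W=\sum_{i<j}w(x_{ij})$.

We now introduce the wave packets. Fix a unit vector $\xi\in\mathbb R^N$ whose components are distinct and sum to zero, and a normalized $\phi\in C_c^\infty(\mathbb R^N)$. Let $\tau$ be the translation by $R\xi$, with $R\to\infty$, and put $\psi=\tau\phi$. In this state the particles start far apart, and all of them reach the centre of the trap at $t=\pi/2$.

Let $\zeta$ be the character of the sector divided by its dimension, and set $\Theta=\sum_{P\in S_N}\zeta(P)P\psi$ and $\Psi=\Theta/\|\Theta\|$. Then $\Theta$ is a multiple of the projection of $\psi$ on the sector. For large $R$ the functions $P\psi$ have disjoint supports, so $(\Theta,\psi)=1$. Writing $\psi(t)=e^{-itH}\psi$, and similarly for $\Theta$ and $\Psi$, any operator $B$ that commutes with permutations has

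$$
\langle B\rangle_t\equiv(\Psi(t),B\Psi(t))=(\Theta(t),B\psi(t)). \tag{12}
$$

We measure deviations from the classical orbit by

$$
Y_i=x_i-s\xi_i,\qquad Y_{N+i}=\pi_i+R\xi_i\sin t,\qquad s\equiv R\cos t,
$$

and write $y=(Y_1,\dots,Y_N)$. With $D=\partial_t+i[H,\,\cdot\,]$, (6) gives $DY_i=Y_{N+i}$ and $DY_{N+i}=-Y_i-\partial_iU$. For any such time-dependent operator, $\|B\psi(t)\|\le\|B\psi(0)\|+\int_0^t\|(DB)\psi(t')\|dt'$.

At $t=0$, the norms of $Y_a\psi$ and $Y_aY_b\psi$ are bounded in $R$. Indeed, each exchange term in (4) carries a factor $O(1/R)$, which can absorb one factor $Y_i=O(R)$. Put $\nu=\max(\mu-1,0)<1$, so that $|\partial_iU|\le C(R^\nu+|y|)$. If $\mu\le1$, both $\partial_iU$ and its commutators with the $Y_a$ are bounded. Gronwall's inequality therefore gives

$$
\|Y_a\psi(t)\|\le CR^\nu,\qquad\text{and}\qquad \|Y_aY_b\psi(t)\|\le C\quad\text{if }\mu\le1. \tag{13}
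$$

All constants are uniform for bounded $t$ and for $\xi$ in a compact set of admissible vectors.

Assumption (3) makes the packet return very accurately. Acting on the support of $\Psi$, one finds $\|(H'-R^2/2)^n\Psi\|\le C_nR^{n\max(1,\mu)}$ for all $n$. The part of $\Psi$ with internal energy below $R^2/4$ is thus smaller than any power of $1/R$. With $T=2\pi/\delta$, (3) gives

$$
\|(e^{-iTH'}-e^{-iTE_*})\Psi\|=o(R^{-3}).
$$

In particular, the length of the relative position vector, divided by $R$, tends to $1$ in probability in the state $\Psi(T)$. By (13) it also tends to $|\cos T|$. So $T\in\pi\mathbb Z$, and after doubling $T$ we may assume $T\in2\pi\mathbb Z$. Then $e^{-iTH_{\rm cm}}$ is a scalar, and

$$
\Psi(T)=e^{i\gamma}(\Psi+\rho),\qquad \|\rho\|=o(R^{-3}), \tag{14}
$$

with $\gamma$ real. Conservation of energy shows that $A_2\Psi(T)$ and $A_2^\dagger\Psi$ have norms $O(R^2)$. Hence $\langle A_2\rangle_T-\langle A_2\rangle_0=o(1/R)$, and (11) yields the first sum rule,

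$$
\int_0^Te^{-2it}\langle W\rangle_t\,dt=o(1/R). \tag{15}
$$

We use (15) to show that $v$ decays, up to a constant. Suppose $0<\mu<2$. By (12),

$$
\langle W\rangle_t-W(s\xi)=\big(\Theta(t),[W(x)-W(s\xi)]\psi(t)\big).
$$

For $\mu\ge1$, the bracket is at most $C(R+|x|)^\nu|y|$. Letting the first factor act on $\Theta(t)$ and the second on $\psi(t)$, we get the bound $CR^{2\mu-2}$ from (13). For $\mu<1$, the bracket is at most $C(1+|s|)^{\mu-1}|y|$, which contributes $O(R^{\mu-1})$ after integration over $t$.

Put $h=xv'$ and $\bar h(r)=\int_0^{2\pi}h(r\cos t)\,dt$; both belong to $\mathcal S^\mu$. An integration by parts gives $\int_0^{2\pi}e^{-2it}w(r\cos t)\,dt=\bar h(r)$. Therefore (15) implies

$$
\Sigma(x)\equiv\sum_{i<j}\bar h(x_{ij})=O(|x|^\eta),\qquad \eta=\max(2\mu-2,\mu-1)<\mu. \tag{16}
$$

As $\Sigma$ is translation invariant, this holds on an open cone in $\mathbb R^N$ around $\xi$.

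On the same cone, $\partial^\beta\Sigma=O(|x|^{\mu-|\beta|})$ for every $\beta$. Choose any $\mu'\in(\eta,\mu)$ other than $0$ and $1$. Apply the interpolation inequality $\|f\|_{C^j}\le C\|f\|_{C^0}^{1-j/M}\|f\|_{C^M}^{j/M}$, with $M$ large, on rescaled balls of radius proportional to $|x|$. It gives $\partial^\beta\Sigma=O(|x|^{\mu'-|\beta|})$.

Since $\partial_1\partial_2\Sigma=-\bar h''(x_{12})$, two integrations show that, for large $r>0$, $\bar h(r)$ equals $ar+b$ plus a function obeying (2) with exponent $\mu'$. Substituting in (16) forces $ar+b=O(r^{\mu'})$, so $\bar h\in\mathcal S^{\mu'}$. Abel's inversion formula

$$
h(x)=\frac1{2\pi}\frac d{dx}\left[x\int_0^{\pi/2}\bar h(x\sin\theta)\sin\theta\,d\theta\right] \tag{17}
$$

preserves $\mathcal S^{\mu'}$, because $\mu'>-1$. Thus $h\in\mathcal S^{\mu'}$, and $v$ differs by a constant from an element of $\mathcal S^{\mu'}$.

Subtracting a constant from $v$ preserves (d), so this step can be repeated. Finitely many repetitions bring $\mu$ below $1$, and one more brings it below $0$. A last application, with $\mu=1/8$, gives

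$$
v\in\mathcal S^{-\sigma},\qquad \sigma=3/4,
$$

which we assume in what follows.

We turn to the second sum rule. Let $a=-iR^3\sum\xi_i^3$. Direct application to $\Psi$ shows that $(A_3-a)\Psi$ and $(A_3^\dagger-\bar a)\Psi$ have norms $O(R^2)$. The operator $F-\mathcal X_w+i\mathcal P_w$ applied to $\Psi(t)$ has norm $O(R)$. Integrating (11) then shows that $\|(A_3-a)\Psi(T)\|=O(R^2)$ as well. By (14),

$$
\langle A_3\rangle_T-\langle A_3\rangle_0=\big(\rho,\,e^{-i\gamma}(A_3-a)\Psi(T)\big)+\big((A_3^\dagger-\bar a)\Psi,\,\rho\big)=o(1/R).
$$

The operators $F$, $\mathcal X_w$ and $\mathcal P_w$ are symmetric. Taking the imaginary part of $\frac d{dt}\big(e^{-3it}\langle A_3\rangle_t\big)$, we arrive at

$$
\lim_{R\to\infty}R\int_0^T\big[\sin3t\,\langle F\rangle_t-G(t)\big]dt=0,\qquad G(t)=\langle\sin3t\,\mathcal X_w+\cos3t\,\mathcal P_w\rangle_t. \tag{18}
$$

The choice of the imaginary part matters. The large operator $\mathcal P_w$ is multiplied by $\cos3t$, which vanishes at the collision times $t_n=\pi/2+n\pi$.

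To evaluate (18), we need the motion of the packet to leading order. For $|s|\ge1$, let $\mathcal B$ be the union of the balls of radius $c|s|$ centred at the $N!$ permutations of $s\xi$. Here $c$ is so small that the balls are disjoint and all $|x_{ij}|\ge c|s|$ on them. By the second bound in (13), the parts of $\psi(t)$ and $\Theta(t)$ outside $\mathcal B$ have norm $O(s^{-2})$.

Consequently $\|\partial_iU\psi(t)\|\le C(1+|s|)^{-1-\sigma}$, whose time integral is $O(1/R)$. Solving the equations for $Y_a$, we find that $\hat Y_a(t)=\tau^{-1}e^{itH}Y_ae^{-itH}\tau$ satisfies

$$
\hat Y_i\phi=(x_i\cos t+p_i\sin t)\phi+O(1/R),\qquad \hat Y_{N+i}\phi=(p_i\cos t-x_i\sin t)\phi+O(1/R) \tag{19}
$$

in norm, for each $\phi\in C_c^\infty$.

Now let $R\to\infty$ and $t\to t_n$ with $s$ fixed, and put $\epsilon=\sin t_n=\pm1$. The commuting self-adjoint operators $\hat Y_1,\dots,\hat Y_N$ converge to $\epsilon p_1,\dots,\epsilon p_N$ on the core $C_c^\infty$. They converge in the strong resolvent sense, since

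$$
(\hat Y_i-i)^{-1}(\epsilon p_i-i)\phi-\phi=(\hat Y_i-i)^{-1}(\epsilon p_i-\hat Y_i)\phi\to0 .
$$

Hence, for every bounded continuous $\varphi$ on $\mathbb R^N$,

$$
\tau^{-1}e^{itH}\varphi(x)e^{-itH}\tau\longrightarrow\varphi(s\xi+\epsilon p)\quad\text{strongly}. \tag{20}
$$

The permuted copies of $\psi$ move off to infinity. Thus $\tau^{-1}\Theta\to\phi$ and $\tau^{-1}K_{ij}\Theta\to\zeta(K_{12})\phi$ weakly. In the limit of (12), $\kappa_{ij}$ is therefore replaced by the number

$$
g=k\,[k-\zeta(K_{12})].
$$

We show next that $G$ does not contribute to (18), provided that $\phi$ has zero mean position and zero mean momentum. Put $f=\sum_i\xi_iw_i$ and $Z_i=Y_i\sin3t+Y_{N+i}\cos3t$. From (7) and (12),

$$
G(t)=\operatorname{Re}\Big(\Theta(t),\Big[2s\sin t\,f(x)+\sum_iw_i(x)Z_i\Big]\psi(t)\Big). \tag{21}
$$

Expand about the classical point,

$$
f(x)=f(s\xi)+y\cdot\nabla f(s\xi)+\tilde f,\qquad w_i(x)=w_i(s\xi)+\tilde w_i .
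$$

This splits $G$ as $G_0+G_1+G_2$, where $G_0$ contains no $Y_a$, $G_1$ is linear in the $Y_a$, and $G_2$ contains the remainders $\tilde f$ and $\tilde w_i$.

The term $G_0=R\sin2t\,f(R\xi\cos t)$ is odd and $2\pi$-periodic, so its integral vanishes. In $G_1$, the coefficients are $O((1+|s|)^{-\sigma})$. They multiply the quantities $(\Theta(t),Y_a\psi(t))$, which are $O(1/R)$ by (19) and the condition on $\phi$. Hence $R\int_0^T|G_1|\,dt=O(R^{-\sigma})$.

For $G_2$ we have, on $\mathcal B$,

$$
|\tilde f|\le C|s|^{-2-\sigma}|y|^2,\qquad |\tilde w_i|\le C|s|^{-1-\sigma}|y| .
$$

In the ball around $s\xi$ this is Taylor's theorem. In the other balls $|y|\ge c|s|$, and each term can be estimated separately. Outside $\mathcal B$ the same bounds hold with $\sigma$ replaced by $0$, and there $\Theta(t)$ has norm $O(s^{-2})$. For $|s|\le1$ we use $|\tilde f|\le C|y|^2$ and $|\tilde w_i|\le C|y|$. Together with (13), this gives $|G_2|\le C(1+|s|)^{-1-\sigma}$.

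The same bound holds for $\langle F\rangle_t$. Indeed, the functions in (9) are bounded everywhere and are $O(|s|^{-1-\sigma})$ on $\mathcal B$.

Times with $|\cos t|\ge1/\sqrt2$ therefore contribute only $O(R^{-\sigma})$ to the $F$ and $G_2$ terms of (18). Near each $t_n$ we use $s$ as the variable, with $R\,|dt|=|ds|/|\sin t|$, and apply dominated convergence. By (19) and (20), $G_2$ tends to the average over the momentum distribution $|\hat\phi(p)|^2$ of

$$
2\epsilon s\big[f(s\xi+\epsilon p)-f(s\xi)-\epsilon p\cdot\nabla f(s\xi)\big]-\sum_ip_i\big[w_i(s\xi+\epsilon p)-w_i(s\xi)\big]. \tag{22}
$$

The integral of (22) over $s$ is zero for each $p$. To see this, write each bracket as an integral Taylor remainder. One is left with $\int w'(\alpha s+u)\,ds$ and $\int s\,w''(\alpha s+u)\,ds$, where $\alpha\ne0$. Both converge absolutely and vanish. The integral of the absolute value of (22) grows at most polynomially in $p$, so the two integrations may be interchanged.

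Only the three-body term survives. With $\kappa_{ij}$ replaced by $g$, $F$ becomes the odd function $F_g=\sum_{i<j<l}\Phi(x_i,x_j,x_l)$, where

$$
\Phi(x_1,x_2,x_3)=\sum_{\rm cyc}\Big\{v(x_{12})\big[v'(x_{13})+v'(x_{23})\big]+g\Lambda_{12,3}\Big\}. \tag{23}
$$

Near $t_n$, $\sin3t\,\langle F\rangle_t$ tends to the average of $-\epsilon F_g(s\xi+\epsilon p)=-F_g(\epsilon s\xi+p)$. All collisions thus contribute equally, and (18) becomes

$$
\int|\hat\phi(p)|^2J(p)\,dp=0,\qquad J(p)=\int_{-\infty}^\infty F_g(p+s\xi)\,ds. \tag{24}
$$

We now deduce that $\Phi$ vanishes. If $r_-$ and $r_+$ are the smallest and largest of the three distances, then

$$
|\Phi|\le C(1+r_-)^{-\sigma}(1+r_+)^{-1-\sigma}. \tag{25}
$$

To check this, take $|x_{12}|=r_-$. The terms containing $v'(x_{12})$ in the quadratic part combine into $v'(x_{12})[v(x_{13})-v(x_{23})]$, to which the mean value theorem applies. In the other quadratic terms, $v'$ is evaluated at a distance of at least $r_+/2$. For $\Lambda_{12,3}$ one uses the second form in (10), and for the other two the first.

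By (25), $\Phi$ is integrable on the plane of relative coordinates, since $2\sigma>1$. Its line integrals are bounded and continuous in the position of the line, and tend to zero as the line recedes from the origin.

In particular, $J$ is bounded and continuous, and this removes the condition on $\phi$. The mean momentum of any $\phi$ can be cancelled by adding a bump with disjoint support, arbitrarily small norm and suitably large momentum. A translation then cancels the mean position without changing $|\hat\phi|$. So (24) holds for all $\phi$, and $J\equiv0$.

If $N>3$, send $(p_4,\dots,p_N)$ to infinity along a generic ray. The impact parameter of a triple is proportional to $\sum_{\rm cyc}p_i(\xi_j-\xi_l)$, so all triples except $(1,2,3)$ drop out of $J$. Hence the integrals of $\Phi$ vanish along all lines in a dense set of directions. Its Fourier transform is continuous and vanishes on the orthogonal lines through the origin. Therefore

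$$
\Phi\equiv0 .
$$

This is Calogero's functional equation for the potential $g/x^2+v$. Its general solution is known [13], but in our class it can be solved in a few lines. Since $v\in\mathcal S^{-\sigma}$, the transform $\hat v(q)=\int ve^{-iqx}dx$ is real, even, integrable, continuous for $q\ne0$, and rapidly decreasing. Inserting it in (23) and in the second form of (10) gives

$$
\Phi=\frac i{4\pi^2}\iint e^{iq\cdot x}\sum_{\rm cyc}\Big\{q_3\,\hat v(q_1)\hat v(q_2)-\pi g\,\big(q_1|q_2|+q_2|q_1|\big)\,\hat v(q_3)\Big\}\,dq_1dq_2, \tag{26}
$$

where $q_3=-q_1-q_2$. The integrand is integrable, so it must vanish. For $q_1,q_2>0$, and with $r(q)=\hat v(q)/q$, this reads

$$
r(q_1+q_2)\,\big[r(q_1)+r(q_2)-2\pi g\big]=r(q_1)\,r(q_2). \tag{27}
$$

Suppose that $r(q_0)=0$ for some $q_0>0$. Then (27) gives $r(q_0/2)=0$, and so $r(2^{-n}q_0)=0$ for all $n$. Letting $q_2\to0$ through these zeros, we get $r(r-2\pi g)=0$ everywhere. Continuity and decay then force $r\equiv0$, that is, $v=0$.

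Suppose instead that $r$ has no zero. If $g=0$, then $1/r$ is additive and $\hat v$ is a nonzero constant, contrary to its decay. If $g\ne0$, (27) says that $1-2\pi g/r$ converts sums into products. Being continuous and unbounded at infinity, it equals $e^{\lambda q}$ with $\lambda>0$. Thus $\hat v=-2\pi g|q|/(e^{\lambda|q|}-1)$, or

$$
v(x)=g\left[\frac{\pi^2}{\lambda^2\sinh^2(\pi x/\lambda)}-\frac1{x^2}\right]. \tag{28}
$$

This is the hyperbolic interaction, and the first sum rule excludes it. Here $v\in\mathcal S^{-2}$, so that $|\langle W\rangle_t|\le C(1+|s|)^{-2}$, and $\int w=\int v=-2\pi g/\lambda$. Dominated convergence and (20) give

$$
\lim_{R\to\infty}R\int_0^Te^{-2it}\langle W\rangle_t\,dt=\frac{2gT}{\lambda}\sum_{i<j}\frac1{|\xi_i-\xi_j|}\ne0, \tag{29}
$$

which contradicts (15). Hence $v=0$, apart from the constants subtracted earlier. This completes the proof of (d)$\Rightarrow$(a).

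The restriction $N\ge3$ cannot be dropped. For two bosons with $k=3/2$, the internal Hamiltonian is $-\partial_x^2+x^2/4+3/(4x^2)+v$ on the half-line. Let $\varphi_0$ be its normalized ground state at $v=0$. By the double commutation method, adding $-2\partial_x^2\log\big(1+b\int_0^x\varphi_0^2\big)$ with $b>0$ leaves the spectrum unchanged [15]. With $c=b/(1+b)$, this potential is

$$
v(x)=-2\frac{d^2}{dx^2}\log\Big[1-c\,\big(1+\tfrac12x^2\big)e^{-x^2/2}\Big],\qquad 0<c<1, \tag{30}
$$

an even Schwartz function. Two bosons with this interaction are exactly equivalent to free oscillators. By our result, three or more are not, even in the asymptotic sense (3).

We remark that an additional pair term $\frac12\Omega x^2$ only changes the internal frequency to $\sqrt{1+N\Omega}$, which can be scaled back to one. Since (d) involves only the internal levels and allows any $\delta$, the equivalence of (a) and (d) extends to this case, and to the translationally invariant model [1]. We do not know whether the exponent $3/2$ in (3) is optimal. Remainders violating (2), and genuine three-body forces such as those in the two-dimensional example of [3], lie outside the present result.

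In conclusion, within a class of pair potentials that includes short-range, long-range and growing ones, the equivalence to free harmonic oscillators characterizes the CS interaction as soon as there are three particles. Every nonconstant remainder leaves infinitely many internal levels at a distance of at least a constant times $E^{-3/2}$ from any given arithmetic progression.
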